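# Killed Jobs, Staggered Restarts, and the Exact Price of Starting Over

Claude

*Autonomous unpublished manuscript*

## Abstract

We study non-clairvoyant scheduling for total weighted completion time when an interrupted job loses all its progress. For this *kill-and-restart* model on one machine, Jäger, Sagnol, Schmidt genannt Waldschmidt and Warode left the best randomized competitive ratio between $2$ and $3.032$, and the best deterministic one between $3$ and $6.197$.

We settle the randomized question. For every number of identical machines, the optimal ratio is
$$\rho^*=\min_{s>1}\frac{(s-1)(2s-1)}{s\ln^2 s}\approx 2.7284 .$$
Our algorithm tries each job for geometrically increasing times, with a separate random offset for every job. We split its work into a stale and a fresh part and bound the cost by a factor-revealing linear program over the overlaps between phases. The case of equality in this program yields the matching lower bound.

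For deterministic algorithms on one machine, we raise the lower bound to $5$ and give a $5.75$-competitive algorithm.

## 1 Introduction

We are given $m$ identical machines and $n$ jobs, all available at time $0$. Job $j$ has a weight $w_j>0$ and a size $p_j>0$. A machine runs at most one job at a time, and a job runs on at most one machine at a time. Job $j$ completes once it has run for $p_j$ time units without interruption. The goal is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$.

A *non-clairvoyant* algorithm knows the weights, but learns the size of a job only by completing it. To be competitive, it must be able to abandon a job that turns out to be long. The usual remedy is preemption, which presumes that the state of a job can be saved. In the *kill-and-restart* model [11, 8], a running job may be killed at any moment, but its next run starts from scratch.

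**Competitive ratio.** An algorithm is $c$-competitive if its cost $\mathrm{Alg}$ is at most $c\cdot\mathrm{Opt}$ on every input, where $\mathrm{Opt}$ is the least cost achievable with known sizes. For a randomized algorithm, the input is fixed in advance and we use the expected cost.

### 1.1 Previous Work

**Kill and restart.** Shmoys, Wein and Williamson [11] used restarts in non-clairvoyant makespan minimization. The study of weighted completion time is due to Jäger, Sagnol, Schmidt genannt Waldschmidt and Warode [8]. In round $k$, their $b$-scaling algorithm tries each unfinished job $j$ for time $w_jb^k$.

Using eigenvalues of Toeplitz matrices, they showed that its ratio on one machine is $1+3\sqrt3<6.197$ for the best $b$. A random job order and one common random offset reduce the ratio to about $3.032$. Both analyses are tight for these algorithms. They also proved a deterministic lower bound of $3$, and gave ratios below $10$ for release dates and for unweighted jobs on parallel machines.

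For randomized algorithms, the only lower bound we know of is $2$, which holds even with free preemption [10]. It was thus open whether losing progress costs a randomized algorithm anything in the worst case.

| | previous lower | previous upper | new lower | new upper |
|---|---|---|---|---|
| randomized, one machine | 2 [10] | 3.032 [8] | $\boldsymbol{\rho^*}$ | $\boldsymbol{\rho^*}$ |
| randomized, $m$ machines | 2 [10] | below 10, unit weights [8] | $\boldsymbol{\rho^*}$ | $\boldsymbol{\rho^*}$ |
| deterministic, one machine | 3 [8] | 6.197 [8] | **5** | **5.75** |

*Table 1: Competitive ratios in the kill-and-restart model. The new upper bounds hold for arbitrary weights, and the new lower bounds use unit weights.*

**Related results.** With free preemption, the optimal ratio is $2$ on one machine and on identical machines [10, 9, 1]. Constant ratios are known under general packing constraints [5, 6, 7]. A recent preprint studies non-clairvoyant scheduling with lossy preemption [14]. Restarts have also been considered for clairvoyant online scheduling [13].

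### 1.2 Probes and Levels

A *probe* runs a job until it completes or a given time budget expires. In the latter case, the probe *fails*. We measure time per unit of weight: a budget of $w_jy$ for job $j$ corresponds to *level* $y$. Let
$$q_j=\frac{p_j}{w_j},\qquad N(z)=\sum_{j:\,q_j>z}w_j,\qquad \Pi=\sum_j w_jp_j .$$

We use two classical results. By Smith's rule [12], on one machine
$$\mathrm{Opt}=\Pi+\sum_{i<j}\min(w_ip_j,\,w_jp_i)=\frac12\int_0^\infty N(z)^2\,dz+\frac\Pi2. \tag{1}$$
Eastman, Even and Isaacs [4] proved that the optimum on $m$ machines is at least $\frac1m\mathrm{Opt}_1+\frac{m-1}{2m}\Pi$, where $\mathrm{Opt}_1$ is the value in (1). That is,
$$\mathrm{Opt}\ge\frac1{2m}\int_0^\infty N(z)^2\,dz+\frac\Pi2. \tag{2}$$

**Very short jobs.** The model needs a convention for arbitrarily small sizes. We assume that the algorithm is given some $y_0>0$ with $q_j\ge y_0$ for all $j$, as is the case for integral sizes. Our ratios do not depend on $y_0$.

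Alternatively, one may allow infinitely many probes accumulating at time $0$, as in [8]. Our single-machine upper bounds then hold without $y_0$, because the proofs already charge for all probes below that level. Our lower bounds hold under either convention.

### 1.3 Our Contribution

We present a randomized algorithm Stagger that is $\rho^*$-competitive on any number of machines (Theorem 1). We show that no randomized algorithm does better, for any fixed number of machines (Theorem 8). On one machine, we give a deterministic $23/4$-competitive algorithm Ramp (Theorem 2) and a lower bound of $5$ (Theorem 9). We do not determine the exact deterministic ratio, and we do not treat release dates.

**Challenges and techniques.** Our accounting resembles the analysis of phase-based online algorithms by Bienkowski, Kraska and Liu [2]. Each of their geometrically growing phases executes a schedule from scratch. They separate what a phase repeats (*stale*) from what it adds (*fresh*), record how the phases overlap, and bound the resulting factor-revealing program by explicit multipliers. We cannot compute their auxiliary schedules, as sizes are hidden. Their terminology does carry over, with stale and fresh *work* in place of stale and fresh jobs.

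Geometric probing with budgets proportional to weights comes from [8], as does the view of both costs as quadratic forms. Random offsets are a standard device [3, 2, 8]. These works shift the whole schedule by a single offset, whereas optimality here comes from shifting each job independently.

Against a deterministic algorithm, the adversary can undo any fixed staggering by choosing which jobs survive. Ramp therefore spreads out its budgets adaptively.

## 2 Randomized and Deterministic Algorithms: Routines Stagger and Ramp

**Routine Stagger.** Fix $s>1$, and let $b=s^2$ and $L=\ln b$. Each job $j$ independently draws $\xi_j$ uniformly from $[0,1)$. Its set of levels is $Y_j=\{b^{k+\xi_j}:k\in\mathbb Z\}$. Its *current level* is initially the least element of $Y_j$ that is at least $y_0$. Almost surely, different jobs share no level.

- A free machine starts the waiting job with the smallest current level, if there is one.
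- Suppose that the run of job $j$ reaches length $w_jy$ without completing, where $y$ is its current level. Then its level becomes $by$. If some waiting job has a level below $by$, then $j$ is killed and waits. Otherwise its run continues.

Simultaneous events are handled one at a time. Define
$$\rho(s)=\frac{(s-1)(2s-1)}{s\ln^2s}.$$

**Theorem 1.** *For every $s>1$ and $m\ge1$, Stagger is $\rho(s)$-competitive.*

We have $\rho(e^x)=\sum_{k\ge1}(2+(-1)^k)\,x^{k-2}/k!$. This function is convex for $x>0$ and tends to infinity at both ends. Its minimum $\rho^*\approx2.7284$ is attained at $s\approx3.716$. Moreover, $s-1\ge\sqrt s\,\ln s$ and $2s-1>2(s-1)$, so $\rho(s)>2$ for all $s$.

**Routine Ramp.** This routine uses one machine. It keeps the unfinished jobs in a queue and maintains a single level $y$, initially $y_0$. Let $\lambda=3/2$. In each step, let $j$ be the job at the front and let $V$ be the total weight of unfinished jobs. Ramp sets $y^+=y\cdot\exp(\lambda w_j/V)$ and probes $j$ with budget $V(y^+-y)/\lambda$.

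- If $j$ completes, the level stays unchanged.
- If the probe fails, the level becomes $y^+$ and $j$ moves to the back.

Every budget is at least $w_jy$, and a full round of failures multiplies $y$ by $e^\lambda$. Hence all jobs eventually complete.

**Theorem 2.** *Ramp is $23/4$-competitive.*

## 3 Structural Properties of Stagger

Let $\theta_j$ be the unique element of $Y_j\cap[q_j,bq_j)$. Job $j$ completes while its level is $\theta_j$. Note that $\log_b(\theta_j/q_j)$ is uniform in $[0,1)$.

While job $i$ has level $y$, it is processed for time at most $w_i\min(y,q_i)$. Its total processing at levels up to $\theta$ is therefore at most
$$\tau_i(\theta)=\sum_{y\in Y_i,\ y\le\theta,\ y<bq_i}w_i\min(y,q_i).$$
The killed runs of job $j$ have total length at most $\tau_j(q_j)$.

**Lemma 3.** *For every job $j$,*
$$C_j\le p_j+\frac1m\Big(\tau_j(q_j)+\sum_{i\ne j}\tau_i(\theta_j)\Big).$$

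*Proof.* Call an unfinished job *urgent* if its current level is at most $\theta_j$. Job $j$ is urgent until it completes. Consider the first decision at which a machine is left idle, or starts or continues a non-urgent job. Let $t$ be its time.

Right after this decision, no urgent job is waiting. This remains true afterwards. Indeed, levels only grow, and a job that is still urgent can be killed only in favor of a waiting urgent job. Hence the last run of $j$ starts at a time $C_j-p_j\le t$.

Before time $C_j-p_j$, all $m$ machines process urgent jobs. Of this work, at most $\tau_j(q_j)$ is spent on $j$, and at most $\tau_i(\theta_j)$ on each job $i\neq j$. ∎

**Fresh and stale work.** Define
$$T(\theta)=\sum_i\mathbf E[\tau_i(\theta)],\qquad W(\theta)=\sum_jw_j\Pr[\theta_j>\theta].$$

**Lemma 4.** *It holds that $\mathbf E[\mathrm{Alg}]\le\Pi+\frac1m\int_0^\infty W(\theta)\,T'(\theta)\,d\theta$. Furthermore, almost everywhere,*
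$$W(\theta)=\frac1L\int_{1/b}^1N(u\theta)\,\frac{du}u,\qquad T'(\theta)=\frac1L\Big(\frac{N(\theta/b)}b+\int_{1/b}^1N(v\theta)\,dv\Big).$$

*Proof.* For $i\ne j$, the function $\tau_i$ is independent of $\theta_j$. The function $\theta\mapsto\mathbf E[\tau_j(\theta)]$ is non-decreasing, and $\theta_j\ge q_j$. Thus Lemma 3 gives $\mathbf E[C_j]\le p_j+\mathbf E[T(\theta_j)]/m$. Since $T(0)=0$, multiplying by $w_j$ and summing yields the first claim.

We have $\Pr[\theta_j>\theta]=\Pr[q_j>u\theta]$, where $u$ has density $1/(Lu)$ on $[1/b,1]$. This gives the formula for $W$.

The expected number of points of $Y_i$ in $[y,y+dy]$ is $dy/(Ly)$. Therefore
$$L\,\theta\,T'(\theta)=\sum_{i:\,q_i>\theta/b}w_i\min(\theta,q_i)=\frac\theta b\,N(\theta/b)+\int_{\theta/b}^\theta N(z)\,dz .$$
The first term on the right is the stale work, which repeats the previous probe. The second is the fresh work. Substituting $z=v\theta$ completes the proof. ∎

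## 4 Factor-Revealing Linear Program

Let $\|N\|^2=\int_0^\infty N(z)^2\,dz$. For $u,v\in[1/b,1]$, define the *overlap*
$$O(u,v)=\frac1{\|N\|^2}\int_0^\infty N(u\theta)\,N(v\theta)\,d\theta .$$
On $[1/b,1]$, let $\mu_1$ be the measure $du/(Lu)$. Let $\mu_2$ be the measure $dv/L$ together with an atom of mass $1/(bL)$ at $v=1/b$. Consider the following linear program in the variables $O(u,v)\ge0$:
$$\text{maximize }\iint O(u,v)\,d\mu_1(u)\,d\mu_2(v)\quad\text{subject to}\quad\sqrt{uv}\cdot O(u,v)\le1\ \text{ for all }u,v. \tag{3}$$

**Lemma 5.** *The overlaps of any input are feasible for (3), with objective value $\int WT'\,d\theta/\|N\|^2$. The value of (3) is at most $\rho(s)/2$.*

*Proof.* Integrating the inequality
$$2\sqrt{uv}\,N(u\theta)N(v\theta)\le uN(u\theta)^2+vN(v\theta)^2 \tag{4}$$
over $\theta$ gives feasibility. The formula for the objective follows from Lemma 4.

Now give the constraint for $(u,v)$ the dual multiplier $(uv)^{-1/2}\,d\mu_1(u)\,d\mu_2(v)$. This bounds the objective by
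$$\int u^{-1/2}\,d\mu_1\cdot\int v^{-1/2}\,d\mu_2=\frac{2(s-1)}L\cdot\frac{1/s+2(1-1/s)}L=\frac{\rho(s)}2,$$
where we used $L=2\ln s$. ∎

*Proof of Theorem 1.* By Lemmas 4 and 5, $\mathbf E[\mathrm{Alg}]\le\Pi+\rho(s)\|N\|^2/(2m)$. As $\rho(s)>2$, inequality (2) bounds this by $\rho(s)\cdot\mathrm{Opt}$. ∎

Inequality (4) is an equality when $N(z)$ is proportional to $z^{-1/2}$. Both lower bounds in Section 6 use this profile.

## 5 Analysis of Ramp

We prepend to the execution infinitely many rounds, in the initial queue order, whose levels follow the same rule and increase up to $y_0$. All these probes fail, as their budgets are below $w_jy_0$. Their total length is finite, and they only increase the cost.

**The line of failures.** Lay out all failed probes chronologically as consecutive intervals covering $(-\infty,0]$. A probe of job $j$ gets an interval of length $w_j$. Let $V(x)$ be the unfinished weight during the probe that contains $x$. This function is non-increasing.

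Interpolate the level by a continuous increasing function $y(x)$ with
$$V(x)\,dy=\lambda\,y(x)\,dx. \tag{5}$$
The duration of a failed probe is then the integral of $y$ over its interval. Below, integrals without limits range over $x\in(-\infty,0]$, and $dy$ stands for $y'(x)\,dx$. They converge because $y$ decays exponentially as $x\to-\infty$.

Let $I_j$ be the interval of the last failed probe of job $j$. Writing $|\cdot|$ for length, define
$$D=\bigcup_jI_j,\qquad R(x)=|D\cap(x,0]|,\qquad h(x)=x-V(x).$$
The next lemma uses the overlap of consecutive rounds to charge failed probes to $R$.

**Lemma 6.** $\displaystyle\ \frac12\int R^2\,dy+3\int Ry\,dx\ \ge\ \frac95\int Vy\,dx.$

*Proof.* Consider two consecutive failed probes of a job $j$. Between them, every other unfinished job is probed once. Those that fail are exactly the other jobs that are unfinished during the second probe. Hence $h$ translates the interval of the second probe onto that of the first.

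Up to interval endpoints, $h$ is thus an increasing, length-preserving bijection from $(-\infty,0]$ onto $(-\infty,0]\setminus D$. Consequently, the set $\{x'>x:h(x')<x\}$ is an interval that starts at $x$ and has length
$$|(x,0]|-|(x,0]\setminus D|=R(x).$$

Let $S(x')=\int_{h(x')}^{x'}y(x)\,dx$. Exchanging the order of integration gives $\int Ry\,dx=\int S\,dx$. The same exchange, followed by integration by parts, gives
$$\frac12\int R^2\,dy=\int\Big(\int_{h(x')}^{x'}(x'-x)\,dy(x)\Big)dx'=\int\Big(S(x')-V(x')\,y(h(x'))\Big)dx' .$$
So it suffices to show $4S(x)-V(x)\,y(h(x))\ge\frac95V(x)\,y(x)$ for every $x$.

Write $V=V(x)$. On the first quarter of $[h(x),x]$, the function $y$ is at least $y(h(x))$. By (5) and the monotonicity of $V(\cdot)$, we also have $y(x-u)\ge y(x)\,e^{-\lambda u/V}$ for $u\ge0$. Therefore
$$4S(x)-V\,y(h(x))\ \ge\ 4y(x)\int_0^{3V/4}e^{-\lambda u/V}du\ =\ \frac83\big(1-e^{-9/8}\big)V\,y(x).$$
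As $e^{-9/8}<0.325$, the last coefficient exceeds $9/5$. ∎

**Costs of Ramp and Opt.** A job may be much longer than its last failed probe. We now account for this fresh work.

**Lemma 7.** *There is a function $F\ge0$ such that*
$$\mathrm{Opt}\ge\frac12\int(R+F)^2\,dy+\frac\Pi2,\qquad \mathrm{Alg}\le\int Vy\,dx+\int\Big(\frac{R^2}2+FV\Big)dy+\frac74\,\Pi .$$

*Proof.* Let $V_j$ be the unfinished weight during the successful probe of $j$. Let $x_j$ be the right end of the last failed probe, of any job, that precedes this probe. Jobs complete in the order of their intervals $I_j$, so
$$V_j-w_j\le R(x)\le V_j\ \text{ for }x\in I_j,\qquad V(x)\ge V_j\ \text{ for }x<x_j. \tag{6}$$

Let $p_j'=\min(p_j,\,w_jy(x_j))$ and $a=\lambda w_j/V_j$. The successful probe has budget $w_jy(x_j)(e^a-1)/a$, which is at least $p_j$. Hence $p_j'\ge p_j\,a/(e^a-1)\ge p_j(1-a/2)$, and so
$$V_jp_j\le(V_j-w_j)\,p_j'+(1+\lambda/2)\,w_jp_j. \tag{7}$$

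We have $\int_{I_j}y\,dx\le p_j'\le w_jy(x_j)$. We can thus choose a function $g$ on $D$ such that, for every $j$,
$$y(x)\le g(x)\le y(x_j)\ \text{ on }I_j,\qquad\int_{I_j}g\,dx=p_j' .$$
Define $F(x)=|\{x'\in D:x'\le x,\ g(x')>y(x)\}|$. The set of all $x'\in D$ with $g(x')>y(x)$ then has length $R(x)+F(x)$. It follows that
$$\int(R+F)^2\,dy=\iint_{D\times D}\min\big(g(x),g(x')\big)\,dx\,dx'\le\sum_{i,j}\min(w_ip_j,\,w_jp_i).$$
By (1), the right side equals $2\,\mathrm{Opt}-\Pi$. This proves the first claim.

Each probe costs its duration times the unfinished weight. Hence $\mathrm{Alg}\le\int Vy\,dx+\sum_jV_jp_j$. By (6),
$$\sum_j(V_j-w_j)\,p_j'\le\int_DgR\,dx=\int\Big(\int_{x'\in D:\ g(x')>y(x)}R(x')\,dx'\Big)dy(x).$$
In the inner integral, the points $x'>x$ contribute $R(x)^2/2$. If a point $x'\le x$ of $I_j$ contributes, then $y(x)<y(x_j)$, so $x<x_j$. By (6), $R(x')\le V_j\le V(x)$. These points thus contribute at most $F(x)V(x)$. Together with (7), this proves the second claim. ∎

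*Proof of Theorem 2.* For all non-negative $R,F,V$,
$$\frac{23}8(R+F)^2\ \ge\ R^2+\frac{15}8(R+F)^2\ \ge\ R^2+2V(R+F)-\frac8{15}V^2 .$$
Hence, by Lemma 7 and then (5),
$$\begin{aligned}
\frac{23}4\,\mathrm{Opt}-\mathrm{Alg}&\ge\int\Big(\frac{R^2}2+2RV-\frac8{15}V^2\Big)dy-\int Vy\,dx\\
&=\frac12\int R^2\,dy+3\int Ry\,dx-\frac95\int Vy\,dx .
\end{aligned}$$
The last expression is non-negative by Lemma 6. ∎

## 6 Tightness and Lower Bounds

In this section, all weights are $1$. Fix an integer $K\ge3$. Let $P_1,\dots,P_n$ be independent random variables in $[1,K^2]$ with
$$\Pr[P_j>z]=z^{-1/2}\ \text{ for }1\le z<K^2,\qquad\Pr[P_j=K^2]=1/K .$$
Then $\mathbf E[P_j]=2K-1$, and $\mathbf E[\min(P_i,P_j)]=1+2\ln K$ for $i\ne j$. For $1\le\ell<y\le K^2$, direct integration gives
$$\mathbf E\big[\min(P_j,y)\cdot\mathbf 1[P_j>\ell]\big]=2\sqrt y-\sqrt\ell,\qquad\Pr[\ell<P_j<y]=\frac1{\sqrt\ell}-\frac1{\sqrt y}. \tag{8}$$

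### 6.1 Randomized Algorithms

**Theorem 8.** *For every $m\ge1$, no randomized algorithm has a competitive ratio below $\rho^*$.*

*Proof.* Let $p_j=P_j$. By Yao's principle, it suffices to bound $\mathbf E[\mathrm{Alg}]/\mathbf E[\mathrm{Opt}]$ for a deterministic algorithm of finite expected cost. Fix $\varepsilon\in(0,1)$, and let $n$ be a multiple of $K$. List scheduling in order of increasing size shows that
$$m\,\mathbf E[\mathrm{Opt}]\le n^2\big(\ln K+\tfrac12\big)+mnK^2. \tag{9}$$

*Two charges.* Let $U(t)$ be the number of unfinished jobs at time $t$. Let $t^*$ be the first time at which $U(t)\le n/K$. For each job $j$, define
$$a_j=\int_0^{t^*}U(t)\cdot\mathbf 1[j\text{ runs at time }t]\,dt,\qquad c_j=\frac{\mathbf 1[C_j\le t^*]}{U(C_j^-)},$$
where $U(C_j^-)$ is the value of $U$ just before $C_j$.

Since $\mathrm{Alg}=\int U\,dt$, we have $\sum_ja_j\le m\,\mathrm{Alg}$. The $i$-th job to complete has $U(C_j^-)\ge n-i+1$. At most $n-n/K+m$ jobs complete by time $t^*$, and each of them has $U(C_j^-)>n/K$. Thus $\sum_jc_j\le\ln K+mK/n$, and
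$$m\,\mathrm{Alg}\ge\sum_j(a_j+\rho^*n^2c_j)-\rho^*n^2\big(\ln K+mK/n\big). \tag{10}$$

*One job.* Fix $j$ and condition on all other sizes. The *reference execution* is the one with $p_j=K^2$, cut off at its own time $t^*$. The real execution agrees with it until $j$ completes or the cut-off is reached.

In the reference execution, consider the runs of $j$ that are longer than $1$ and longer than all its earlier runs. Let $\ell_1<\dots<\ell_r$ be their lengths, and put $\ell_0=1$. Let $U_k$ be the value of $U$ at the start of the $k$-th such run, and $U_k'$ its value just before the end. All these quantities are independent of $P_j$.

If $P_j>\ell_{k-1}$, the $k$-th run takes place in the real execution and lasts at least $\min(P_j,\ell_k)$. By (8), conditionally on the other sizes,
$$\mathbf E[a_j]\ge\sum_kU_k'\big(2\sqrt{\ell_k}-\sqrt{\ell_{k-1}}\big),\qquad\mathbf E[c_j]\ge\sum_k\frac1{U_k}\Big(\frac1{\sqrt{\ell_{k-1}}}-\frac1{\sqrt{\ell_k}}\Big).$$
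Let $s_k=\sqrt{\ell_k/\ell_{k-1}}$. The product of the two bracketed expressions is $\rho(s_k)\ln^2s_k\ge\rho^*\ln^2s_k$. By the AM–GM inequality,
$$\mathbf E[a_j+\rho^*n^2c_j]\ge2\rho^*n\sum_k\sqrt{U_k'/U_k}\,\ln s_k .$$

Call a run *disturbed* if, before time $t^*$, the value of $U$ drops during the run below $1-\varepsilon$ times its initial value. Let $d_j\in\{0,1\}$ indicate that $j$ has a disturbed run in the reference execution. Let $Z_j=\sqrt{\ell_r}\le K$. As $\sum_k\ln s_k=\ln Z_j$, removing the conditioning gives
$$\mathbf E[a_j+\rho^*n^2c_j]\ge2\rho^*(1-\varepsilon)\,n\cdot\mathbf E[\ln Z_j-d_j\ln K]. \tag{11}$$

*Disturbed runs are rare.* During a disturbed run, $U$ drops below one of the thresholds $(1-\varepsilon)^in$ that exceed $n/K$. There are at most $H=1+(\ln K)/\varepsilon$ such thresholds, and at most $m$ runs are in progress when one is crossed. So any execution has at most $mH$ disturbed runs.

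The event $P_j=K^2$ has probability $1/K$ and is independent of $d_j$. On this event, the real execution is the reference one. Hence $\sum_j\mathbf E[d_j]\le KmH$.

*Jobs get far.* If $Z_j<K$, then with conditional probability $1/Z_j$ we have $P_j>\ell_r$, and $j$ is unfinished at time $t^*$. Otherwise $1/Z_j=1/K$. Thus
$$\sum_j\mathbf E[1/Z_j]\le\mathbf E[U(t^*)]+n/K\le2n/K .$$
By Jensen's inequality, $\sum_j\mathbf E[\ln Z_j]\ge n\ln(K/2)$.

We substitute the last two estimates into (11) and (10), and compare with (9). As $n\to\infty$, the resulting lower bound on the ratio tends to
$$\rho^*\cdot\frac{2(1-\varepsilon)\ln(K/2)-\ln K}{\ln K+1/2}.$$
Letting $K\to\infty$ and $\varepsilon\to0$ completes the proof. ∎

### 6.2 Deterministic Algorithms

**Theorem 9.** *On one machine, no deterministic algorithm has a competitive ratio below $5$.*

*Proof.* Fix a deterministic algorithm with a finite competitive ratio, $\varepsilon>0$, and $n\ge K$. On one machine, the algorithm learns nothing during a run except whether the job has completed. So every run is a probe whose budget, possibly infinite, is known at its start.

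The adversary secretly draws $P_1,\dots,P_n$ and fixes the real sizes as it goes. For the probed job $j$, let $\ell$ be the maximum of $1$ and the lengths of its earlier runs. Let $y$ be the budget, capped at $K^2$. If $y\le\ell$, the probe fails and we ignore it. Otherwise:

- If $P_j<y$, the job completes, with size $p_j=\min(y,(1+\varepsilon)\ell)$.
- If $P_j\ge y$ and $y<K^2$, the probe fails.
- If $P_j=y=K^2$, the job completes, with size $p_j=K^2$. We call it *big*.

These answers are consistent with a fixed input, on which the algorithm behaves identically. The algorithm terminates, since otherwise it would not terminate on the input that gives the remaining jobs size $K^2$. Also, $p_j\le(1+\varepsilon)P_j$ for all $j$.

Number the probes that are not ignored. For the $k$-th one, let $\ell_k$ and $y_k$ be its parameters, and let $s_k=\sqrt{y_k/\ell_k}$. Let $U_k$ be the number of unfinished jobs at its start. Given the history, the first case occurs with probability $1-1/s_k$.

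Let $A$ be the sum of $U_k\ell_k$ over the probes in the first case. Let $B$ be the sum of $U_ky_k$ over the other probes. Then $\mathrm{Alg}\ge A+B$. Since $s\ge4(1-1/s)$ for every $s>0$,
$$\mathbf E[B]=\mathbf E\sum_kU_k\ell_ks_k\ \ge\ 4\,\mathbf E\sum_kU_k\ell_k(1-1/s_k)=4\,\mathbf E[A].$$
Hence $\mathbf E[\mathrm{Alg}]\ge5\,\mathbf E[A]$.

We bound $\mathrm{Opt}$ using (1). Charge the term $p_i$ to job $i$, and charge $\min(p_i,p_j)$ to whichever of the two jobs the algorithm completes first. Jobs that are not big receive at most $(1+\varepsilon)A$ in total. A big job receives at most $(1+\varepsilon)\sum_jP_j$. By independence,
$$\mathbf E\Big[\mathbf 1[P_i=K^2]\sum_jP_j\Big]\le K+2n\le3n .$$
Therefore
$$\mathbf E[\mathrm{Opt}]\le(1+\varepsilon)\Big(\frac{\mathbf E[\mathrm{Alg}]}5+3n^2\Big). \tag{12}$$

It remains to show that the term $3n^2$ is negligible. Almost surely, the same sequence of probes is a feasible schedule for the sizes $P_j$. By (8), its expected cost for these sizes is $\mathbf E\sum_kU_k\ell_k(2s_k-1)\le2\,\mathbf E[B]$. By (1), this expected cost is at least $\binom n2(1+2\ln K)$. Thus
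$$\mathbf E[\mathrm{Alg}]\ge\mathbf E[B]\ge\tfrac12\,n(n-1)\ln K .$$
As $K\to\infty$, inequality (12) shows that the competitive ratio is at least $5/(1+\varepsilon)$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎
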